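\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{{\mathbb E}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Ical}{{\mathcal I}}
\newcommand{\Reff}{R_{\rm eff}}
\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}

\title{A short proof of the heat kernel estimates for strongly
recurrent random walk on random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kumagai and Misumi \cite{KM},
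which turns bounds on the volume and effective resistance of a random
graph into estimates for the heat kernel, exit times, displacement and
range of simple random walk. The proof rests on one inequality, obtained
by splitting the visits to a vertex at a stopping time. It applies to
every metric on the graph, with no bound on the length of edges, and it
also gives logarithmic error terms for the range.\\
{\it Key Words}: Random walk -- Random media -- Heat kernel estimates --
Effective resistance -- Green function\\
{\it Running Head}: A short proof of heat kernel estimates
\end{abstract}

\section{Introduction and Main results}
\subsection{Introduction}

Since the work of Kesten \cite{Kes}, random walk has been shown to be
subdiffusive on many critical random graphs. A basic exponent for such a
walk is the \emph{spectral dimension}
\[
 d_s(G)=-2\lim_{n\to\infty}\frac{\log p_{2n}(x,x)}{\log n},
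\]
where $p_n$ denotes the heat kernel. For the incipient infinite
percolation cluster, the value $4/3$ predicted by Alexander and Orbach
\cite{AO} has been confirmed on trees \cite{BK}, and in high dimensions
for oriented \cite{BJKS} and unoriented \cite{KN,HHH} percolation.

In these works the problem is reduced to estimating volumes and
resistances. The reduction was formulated for general random graphs by
Barlow, J\'arai, Kumagai and Slade \cite{BJKS}, and was extended to
general metrics and growth rates by Kumagai and Misumi \cite{KM}. Roughly,
if the ball of radius $R$ is likely to have volume of order $R^D$ and
resistance of order $R^\al$, then the walk leaves it after about
$R^{D+\al}$ steps, and
\[
 d_s(G)=\frac{2D}{D+\al}.
\]
See \cite{Kum} for an exposition, and \cite{FHK} for a recent use of the
method with the resistance metric.

The proof in \cite{KM} has several stages. The heat kernel is bounded
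above, on and off the diagonal, using energy estimates from \cite{BCK}.
The killed Green function is bounded below on an inner ball. This bounds
the mean exit time below, and shows that the walk stays in a ball with
some small probability. A further argument raises that probability close
to one. Finally, the almost sure statements are proved one at a time.

The purpose of this paper is to prove all the general results of
\cite[Section 1]{KM} without these stages. Put
$g_n(x,x)=\sum_{k<n}p_k(x,x)$, and let $\tau_B$ be the exit time from $B$.
For finite sets $A,B$ containing $x$,
\begin{equation}\label{e:two}
 g_n(x,x)\le \max_{y\in A}\Reff(x,y)+\frac{n}{\mu(A)},
 \qquad
 P^x(\tau_B\le n)\le\frac{g_n(x,x)}{\Reff(x,B^c)},
\end{equation}
where $\mu(A)$ is the sum of the degrees in $A$. Both are special cases of
one application of the strong Markov property (Lemma \ref{l:split}). The
first bounds the heat kernel above. Inserted into the second, with $A$ a
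ball and $B$ a larger ball, it shows at once that an early exit is
unlikely. We then apply this along a single sequence of radii, spaced so
that each radius is the larger ball for the previous one, and read off all
the almost sure results together.

The individual inequalities are elementary and have close precedents.
Bounding return probabilities through a truncated Green function and a
resistance is a known device; see \cite[Section 21.5]{LPW} and its use in
\cite{BDG}, and also \cite{Lee}. The exit estimate obtained by combining
the two parts of \eqref{e:two} is a discrete counterpart of one proved by
Croydon \cite[Section 4]{Cro} for resistance forms. The second bound in
\eqref{e:exit} below is the hitting estimate of \cite{BGP}. Its use for
the range, and the Cauchy--Schwarz lower bound for the heat kernel, are as
in \cite{BJKS,KM}. Our contribution is to derive the estimates from a
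common lemma, and to deduce the whole theorem from them directly.

The next subsection states the results. Section 2 discusses long range
percolation, where the edges have unbounded length. Section 3 contains the
complete proof.

\subsection{Framework and Main results}

Let $\Gamma=(G,E)$ be an infinite, connected, locally finite graph with a
marked vertex $0$, and let $d$ be an arbitrary metric on $G$. Write $\mu_x$
for the degree of $x$, and put
\[
 \mu(A)=\sum_{x\in A}\mu_x,\qquad B(R)=\{y:d(0,y)<R\},\qquad
 V(R)=\mu(B(R)).
\]
Let $(X_n)$ be simple random walk on $\Gamma$, with law $P^x$ when
$X_0=x$, and let $p_n(x,y)=P^x(X_n=y)/\mu_y$. We use the hitting times
$T_A=\inf\{n\ge0:X_n\in A\}$ and $T_y=T_{\{y\}}$, and the exit times
$\tau_A=T_{A^c}$ and $\tau_R=\tau_{B(R)}$. The maximal displacement and
the volume of the range are
\[
 Y_n=\max_{0\le k\le n}d(0,X_k),\qquad S_n=\mu(\{X_0,\dots,X_n\}).
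\]
With $\Ecal(f,g)=\sum_{\{x,y\}\in E}(f(x)-f(y))(g(x)-g(y))$, the effective
resistance between disjoint sets is given by
\begin{equation}\label{e:reff}
 \Reff(A,B)^{-1}=\inf\{\Ecal(f,f):f|_A=1,\ f|_B=0\}.
\end{equation}
We omit braces around single points, set $\Reff(x,x)=0$, and write
\[
 \rho(R)=\sup_{y\in B(R)}\Reff(0,y).
\]

Fix continuous, strictly increasing functions $v,r$ on $[1,\infty)$ with
$v(1)=r(1)=1$. We require that, for $1\le R'\le R$,
\begin{equation}\label{e:doub}
\begin{gathered}
 C_1^{-1}(R/R')^{d_1}\le v(R)/v(R')\le C_1(R/R')^{d_2},\\
 C_2^{-1}(R/R')^{\al_1}\le r(R)/r(R')\le C_2(R/R')^{\al_2},
\end{gathered}
\end{equation}
where $C_1,C_2\ge1$, $1\le d_1\le d_2$ and $0<\al_1\le\al_2\le1$. Let
$h(R)=v(R)r(R)$, and let $\Ical$ be the inverse function of $h$.

\begin{defn}\label{d:J}
For $\lam>1$, let $J(\lam)$ be the set of $R\in[1,\infty)$ such that
\[
 \lam^{-1}v(R)\le V(R)\le\lam v(R),\quad
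 \Reff(0,B(R)^c)\ge\lam^{-1}r(R),\quad \rho(R)\le\lam r(R).
\]
\end{defn}

Now let the graph and the metric depend on a point $\omega$ of a
probability space $(\Omega,\mathcal F,\bP)$. We attach $\omega$ to
quantities defined by the walk, and write
$P^*=\int P^0_\omega(\cdot)\,\bP(d\omega)$ for the annealed law. The
letters $c_i$ denote deterministic constants in $(0,\infty)$.

\begin{ass}\label{a:main}
(1) For some $\lam_*>1$ and some function $p(\lam)$ tending to $0$ as
$\lam\to\infty$,
\[
 \bP(R\notin J(\lam))\le p(\lam)\qquad\text{for all }R\ge1,\ \lam\ge\lam_*.
\]
(2) $\bE[\Reff(0,B(R)^c)V(R)]\le c_1h(R)$ for all $R\ge1$.\\
(3) $p(\lam)\le c_2\lam^{-q_0}$ for some $q_0>0$.\\
(4) $p(\lam)\le\exp(-c_3\lam^{q_0})$ for some $q_0>0$.
\end{ass}

The next three statements contain those with the same numbers in
\cite{KM}. Remark \ref{r:compare} lists the differences.

\begin{prop}\label{p:tight}
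Under Assumption \ref{a:main}(1), each of the following tends to $1$ as
$\theta\to\infty$, uniformly in $R\ge1$ and $n\ge1$:
\begin{gather*}
 \bP\Big(\theta^{-1}\le\frac{E^0_\omega\tau_R}{h(R)}\le\theta\Big),\qquad
 \bP\big(\theta^{-1}\le v(\Ical(n))\,p^\omega_{2n}(0,0)\le\theta\big),\\
 P^*\Big(\frac{d(0,X_n)}{\Ical(n)}<\theta\Big),\qquad
 P^*\Big(\frac{1+d(0,X_n)}{\Ical(n)}>\theta^{-1}\Big).
\end{gather*}
\end{prop}

\begin{prop}\label{p:mean}
Under Assumption \ref{a:main}(1) and (2), for all $R\ge1$ and $n\ge1$,
\begin{gather*}
 c_4h(R)\le\bE E^0_\omega\tau_R\le c_1h(R),\\
 \bE p^\omega_{2n}(0,0)\ge\frac{c_5}{v(\Ical(n))},\qquad
 \bE E^0_\omega d(0,X_n)\ge c_6\Ical(n).
\end{gather*}
If moreover
\begin{equation}\label{e:mom}
 \bE\rho(R)\le c_7r(R)\quad\text{and}\quad \bE[1/V(R)]\le c_7/v(R)
 \qquad\text{for all }R\ge1,
\end{equation}
then $\bE p^\omega_{2n}(0,0)\le 3c_7/v(\Ical(n))$ for all $n\ge1$.
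\end{prop}

\begin{theorem}\label{t:main}
(I) Under Assumption \ref{a:main}(1) and (3), there are a constant
$\beta<\infty$ and an event $\Omega_0$ with $\bP(\Omega_0)=1$ such that
the following hold for every $\omega\in\Omega_0$ and $x\in G(\omega)$.\\
(a) For all large $n$,
\[
 (\log n)^{-\beta}\le v(\Ical(n))\,p^\omega_{2n}(x,x)\le(\log n)^\beta.
\]
(b) For all large $R$,
\[
 (\log R)^{-\beta}\le E^x_\omega\tau_R/h(R)\le(\log R)^\beta.
\]
(c) $P^x_\omega$-almost surely, for all large $n$ and $R$,
\begin{align*}
 (\log n)^{-\beta}&\le Y_n/\Ical(n)\le(\log n)^\beta,\\
 (\log R)^{-\beta}&\le\tau_R/h(R)\le(\log R)^\beta,\\
 (\log n)^{-\beta}&\le S_n/v(\Ical(n))\le(\log n)^\beta.
\end{align*}
(II) Under Assumption \ref{a:main}(1) and (4), statements (I)(a) and
(I)(b) hold with $\log\log$ in place of $\log$.\\
(III) In the setting of (I), suppose that
\begin{equation}\label{e:exp}
 \lim_{R\to\infty}\frac{\log v(R)}{\log R}=D,\qquad
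 \lim_{R\to\infty}\frac{\log r(R)}{\log R}=\al.
\end{equation}
Then the following hold for every $\omega\in\Omega_0$ and
$x\in G(\omega)$.\\
(a) $d_s(G)=2D/(D+\al)$, and the walk is recurrent.\\
(b) $\log E^x_\omega\tau_R/\log R\to D+\al$ as $R\to\infty$.\\
(c) $P^x_\omega$-almost surely, $\log S_n/\log n\to D/(D+\al)$ as
$n\to\infty$.
\end{theorem}

\begin{rem}\label{r:compare}
1. In \cite{KM}, the definition of $J(\lam)$ asks that
$\Reff(0,y)\le\lam r(d(0,y))$ on $B(R)$, which implies
$\rho(R)\le\lam r(R)$. In (III) it is assumed there that $v(R)$ and $r(R)$
equal $R^D$ and $R^\al$ up to powers of $\log R$, which implies
\eqref{e:exp}. The bound on $S_n$ in (I)(c) is not stated there.

\noindent
2. The additional hypothesis of \cite[Proposition 1.4]{KM} gives
\[
 \bP\Big(\max\Big\{\frac{\rho(R)}{r(R)},\frac{v(R)}{V(R)}\Big\}>\lam\Big)
 \le c\lam^{-q}
\]
for all large $\lam$, uniformly in $R$, with $q>2$. Integrating in $\lam$
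yields \eqref{e:mom}, and $q>1$ would be enough. The variant in
\cite[Remark 1.6]{KM}, where $\rho(R)\le r(R)$ almost surely and
$\bE[1/V(R)]\le c/v(R)$, is also a case of \eqref{e:mom}.
\end{rem}

\section{Application: Long range percolation}

Take $G=\bZ$ and $d(x,y)=|x-y|$. Join all nearest neighbours, and join
every other pair $x,y$ independently with probability $\pi(|x-y|)<1$.
Assume that $n^s\pi(n)$ has a finite positive limit for some $s>2$.
Kumagai and Misumi \cite[Theorem 2.2]{KM} verified that this graph
satisfies Assumption \ref{a:main}(1)--(3) with $v(R)=r(R)=R$. Condition
\eqref{e:mom} also holds, since $\rho(R)\le R\le V(R)$. Thus Propositions
\ref{p:tight} and \ref{p:mean} and Theorem \ref{t:main}(I), (III) apply.
In particular:

\begin{cor}
There is $\beta<\infty$ such that, for $\bP$-almost every $\omega$ and
every $x\in\bZ$, $P^x_\omega$-almost surely both $Y_n$ and $S_n$ lie
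between $n^{1/2}(\log n)^{-\beta}$ and $n^{1/2}(\log n)^{\beta}$ for all
large $n$.
\end{cor}

The example shows why general metrics need some care. The proof of
\cite[Proposition 3.5(a)]{KM} uses that the walk is in $B(R+1)$ when it
first leaves $B(R)$. This is true if all edges have $d$-length at most
one, but it can fail here. The argument below never refers to the exit
position. For sharper heat kernel bounds in long range percolation, see
\cite{CCK}.

\section{Proof of the main results}

Section \ref{s:fixed} concerns a fixed graph. The randomness of the graph
enters only in Section \ref{s:random}.

\subsection{Estimates for general graphs}\label{s:fixed}

For a stopping time $T$, possibly infinite, define
\[
 g_T(z,x)=\frac1{\mu_x}E^z\sum_{0\le k<T}1_{\{X_k=x\}},
 \qquad\text{so that}\quad \sum_x g_T(z,x)\mu_x=E^zT.
\]
We use four standard facts (see \cite[Chapter 2]{LP} and
\cite[Section 2.3]{Kig}).

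\begin{itemize}
\item[(F1)] $\Reff$ is a metric on $G$, and $\Reff(x,y)\le1$ for
neighbours $x,y$.
\item[(F2)] If $T$ is a constant or a hitting time, then $g_T$ is
symmetric. This follows by reversing paths.
\item[(F3)] $p_{2n}(x,x)=\sum_yp_n(x,y)^2\mu_y$ is non-increasing in $n$,
as the transition operator is a contraction of $L^2(\mu)$.
\item[(F4)] $g_{\tau_B}(x,x)=\Reff(x,B^c)$ for finite $B\ni x$, and
$g_{T_y}(x,x)\le\Reff(x,y)$ for all $x,y$.
\end{itemize}

To recall the reason for (F4), put $f=g_{\tau_B}(\cdot,x)$. By the Markov
property, $\Ecal(f,\phi)=\phi(x)$ for every $\phi$ vanishing off $B$. By
Cauchy--Schwarz, $f/f(x)$ therefore attains the infimum \eqref{e:reff} for
$\Reff(x,B^c)^{-1}$, and its energy is $1/f(x)$. For the second claim, with
$y\ne x$, let $B$ increase to $G\setminus\{y\}$ and use
$\Reff(x,B^c)\le\Reff(x,y)$.

\begin{lemma}\label{l:split}
Let $T$ be a constant or a hitting time, and let $\sigma$ be any stopping
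time. Then, for all $x,z\in G$,
\begin{equation}\label{e:split}
 g_T(z,x)\le g_\sigma(z,x)+E^z\big[g_T(X_\sigma,x);\ \sigma<T\big].
\end{equation}
In particular, for all $x,y,z\in G$:\\
(i) $g_T(z,x)\le g_T(x,x)$;\\
(ii) $g_T(x,x)\le\Reff(x,y)+g_T(x,y)$;\\
(iii) $P^x(T\le\sigma)\le g_\sigma(x,x)/g_T(x,x)$, provided
$0<g_T(x,x)<\infty$.
\end{lemma}

\begin{proof}
A visit to $x$ before time $T$ occurs either before $\sigma$ or during
$[\sigma,T)$. On $\{\sigma<T\}$ we have $T\le\sigma+T'$, where $T'$ is the
time $T$ evaluated on the shifted path $(X_{\sigma+k})_{k\ge0}$. The strong
Markov property at $\sigma$ now gives \eqref{e:split}.

For (i), take $\sigma=T_x$, so that $g_\sigma(z,x)=0$. For (ii), take
$z=x$ and $\sigma=T_y$, and use (F4) and (F2). Finally, \eqref{e:split}
with $z=x$ and (i) give
\[
 g_T(x,x)\le g_\sigma(x,x)+P^x(\sigma<T)\,g_T(x,x),
\]
which is (iii).
\end{proof}

\begin{prop}\label{p:set}
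Let $B\subset G$ be finite, $x,y\in B$ and $n\ge1$. Put
$\varrho=\max_{z\in B}\Reff(x,z)$. Then
\begin{gather}
 g_n(x,x)\le\varrho+\frac n{\mu(B)},\label{e:green}\\
 \frac{P^x(X_n\in B)^2}{\mu(B)}\le p_{2n}(x,x)\le
   \frac\varrho n+\frac2{\mu(B)},\label{e:hk}\\
 E^x\tau_B\le\Reff(x,B^c)\mu(B)\le(\varrho+1)\mu(B),\label{e:mean}\\
 P^x(\tau_B\le n)\le\frac{g_n(x,x)}{\Reff(x,B^c)},\qquad
 P^x(\tau_B\le T_y)\le\frac{\Reff(x,y)}{\Reff(x,B^c)},\label{e:exit}\\
 \Reff(x,B^c)\le\Reff(x,y)+\Reff(y,B^c).\label{e:tri}
\end{gather}
\end{prop}

\begin{proof}
First take $T=n$ in Lemma \ref{l:split}. Average (ii) over $y\in B$ with
weights $\mu_y$. Since $\sum_yg_n(x,y)\mu_y=n$, this gives
\eqref{e:green}. By (F3), $np_{2n}(x,x)\le g_{2n}(x,x)$, so the upper
bound in \eqref{e:hk} follows. The lower bound is Cauchy--Schwarz applied
to $\sum_{y\in B}p_n(x,y)\mu_y$.

Now take $T=\tau_B$, so that $g_T(x,x)=\Reff(x,B^c)$. By (F2) and (i),
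\[
 E^x\tau_B=\sum_{z\in B}g_T(z,x)\mu_z\le\Reff(x,B^c)\mu(B).
\]
Some vertex of $B$ has a neighbour outside $B$, so
$\Reff(x,B^c)\le\varrho+1$ by (F1). This proves \eqref{e:mean}. The bounds
\eqref{e:exit} are (iii) with $\sigma=n$ and with $\sigma=T_y$, using
(F4). Lastly, \eqref{e:tri} follows from (ii), because
$g_T(x,y)\le g_T(y,y)$ by (i).
\end{proof}

We apply these bounds to two concentric balls. For $\lam\ge2$, put
$M=M(\lam)=(5C_1C_2\lam^3)^{1/\al_1}$. Since $d_1\ge1\ge\al_1$,
\eqref{e:doub} gives
\begin{equation}\label{e:M}
 M\ge5\lam^3,\qquad v(MR)\ge5\lam^3v(R),\qquad r(MR)\ge5\lam^3r(R)
 \qquad(R\ge1).
\end{equation}

\begin{prop}\label{p:ball}
Let $\lam\ge2$, $R\in J(\lam)$ and $x\in B(R)$.\\
(a) We have $E^x\tau_R\le3\lam^2h(R)$, and
$p_{2n}(x,x)\le4\lam/v(R)$ for $n\ge h(R)$.\\
(b) If also $MR\in J(\lam)$, then
\begin{gather}
 P^x\big(\tau_{MR}\le h(R)\big)\le\frac1\lam,\qquad
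 P^x\Big(S_{\tau_{MR}}<\frac{v(R)}{2\lam}\Big)\le\frac1\lam,\label{e:b1}\\
 E^x\tau_{MR}\ge\frac{h(R)}2,\qquad
 p_{2n}(x,x)\ge\frac1{4\lam v(MR)}\quad\text{for }1\le n\le h(R).
 \label{e:b2}
\end{gather}
\end{prop}

\begin{proof}
(a) By (F1), $\Reff(x,y)\le2\lam r(R)$ for all $y\in B(R)$. Apply
\eqref{e:mean} and \eqref{e:hk} to $B(R)$, recalling that $r(R)\ge1$.

(b) By \eqref{e:tri} and \eqref{e:M},
\[
 \Reff(x,B(MR)^c)\ge\Reff(0,B(MR)^c)-\Reff(0,x)
 \ge\frac{r(MR)}\lam-\lam r(R)\ge4\lam^2r(R).
\]
Also, \eqref{e:green} for $B(R)$ gives $g_n(x,x)\le3\lam r(R)$ when
$n=\lfloor h(R)\rfloor$. Hence \eqref{e:exit} for $B(MR)$ yields
\[
 P^x(\tau_{MR}\le h(R))\le\frac3{4\lam},\qquad
 P^x(\tau_{MR}\le T_y)\le\frac1{2\lam}\quad\text{for }y\in B(R).
\]
By the second bound, the part of $B(R)$ not visited before $\tau_{MR}$ has
expected measure at most $V(R)/(2\lam)$. By Markov's inequality, its
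measure exceeds $V(R)/2$ with probability at most $1/\lam$. As
$V(R)\ge v(R)/\lam$, this proves \eqref{e:b1}. Finally,
$P^x(\tau_{MR}>h(R))\ge1/2$. This gives the first part of \eqref{e:b2},
and the second part follows from \eqref{e:hk} for $B(MR)$.
\end{proof}

\subsection{Proof of Propositions \ref{p:tight}--\ref{p:mean} and
Theorem \ref{t:main}}\label{s:random}

We may assume that $\lam_*\ge2$. Assumption \ref{a:main}(1) implies that
almost surely all the balls $B(R)$ are finite.

\begin{proof}[Proof of Proposition \ref{p:tight}]
Fix $\lam\ge\lam_*$ and put $K=C_1C_2M^{d_2+\al_2}$. Then
$v(Mt)\le Kv(t)$ and $h(Mt)\le Kh(t)$ for $t\ge1$. Given $R\ge1$, let $F$
be the event that $R,MR\in J(\lam)$ and, in case $R\ge M$, also
$R/M\in J(\lam)$. Then $\bP(F)\ge1-3p(\lam)$. On $F$, Proposition
\ref{p:ball} gives
\[
 h(R)/(2K)\le E^0_\omega\tau_R\le3\lam^2h(R).
\]
(If $R<M$, the lower bound is trivial, since $h(R)\le K$ and
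$\tau_R\ge1$.)

Now let $R=\Ical(n)$. On $F$, the same proposition gives
\[
 \frac1{4\lam K}\le v(R)\,p^\omega_{2n}(0,0)\le4\lam,\qquad
 P^0_\omega(d(0,X_n)\ge MR)\le\frac1\lam.
\]
The event $\{1+d(0,X_n)\le R/M\}$ is empty if $R<M$. Otherwise it implies
$X_n\in B(R/M)$, and on $F$, by \eqref{e:hk} and \eqref{e:M},
\[
 P^0_\omega(X_n\in B(R/M))^2\le V(R/M)\,p^\omega_{2n}(0,0)
 \le\frac{4\lam^2v(R/M)}{v(R)}\le\frac1\lam.
\]
So, for $\theta\ge4\lam K$, each of the four probabilities is at least
$1-3p(\lam)-\lam^{-1/2}$, whatever $R$ and $n$ are. Since $\lam$ can be
taken arbitrarily large, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:mean}]
The upper bound for the exit time follows from \eqref{e:mean} and
Assumption \ref{a:main}(2). For the upper bound on the heat kernel, take
expectations in \eqref{e:hk} with $B=B(\Ical(n))$ and use \eqref{e:mom}.

Choose $\theta$ so that the probabilities in Proposition \ref{p:tight} are
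all at least $1/2$. The lower bounds for the exit time and the heat kernel
follow with constant $1/(2\theta)$. Moreover,
\[
 \bE E^0_\omega d(0,X_n)\ge\frac12\Big(\frac{\Ical(n)}\theta-1\Big)
 \ge\frac{\Ical(n)}{4\theta}\qquad\text{if }\Ical(n)\ge2\theta.
\]
For each of the finitely many other $n\ge1$ the expectation is positive,
because the walk can follow a self-avoiding path of length $n$ from $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We treat (I) and (II) together. Let $b=\max\{2,2/q_0\}$ and, for $k\ge1$,
\[
 \lam_k=\max\{\lam_*,k^b\}\ \text{ in case (I)},\qquad
 \lam_k=\max\{\lam_*,(\log k)^b\}\ \text{ in case (II)}.
\]
Then $\sum_kp(\lam_k)<\infty$ in both cases, and $\sum_k1/\lam_k<\infty$
in case (I). Define
\[
 R_1=1,\qquad R_{k+1}=M(\lam_k)R_k,\qquad v_k=v(R_k),\qquad h_k=h(R_k).
\]
Let $\Omega_0$ be the event that $R_k,R_{k+1}\in J(\lam_k)$ for all large
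$k$. By Borel--Cantelli, $\bP(\Omega_0)=1$. Fix $\omega\in\Omega_0$ and
$x\in G(\omega)$. For all large $k$ we have $x\in B(R_k)$, so Proposition
\ref{p:ball} applies to $\lam_k$, $R_k$ and $x$.

Let $k$ be large, and let $R\in[R_k,R_{k+1})$ and $n\in[h_k,h_{k+1})$.
Since $\tau_R$ is monotone in $R$, Proposition \ref{p:ball} gives
\begin{equation}\label{e:s1}
 \frac1{4\lam_{k+1}v_{k+2}}\le p^\omega_{2n}(x,x)\le\frac{4\lam_k}{v_k},
 \qquad
 \frac{h_{k-1}}2\le E^x_\omega\tau_R\le3\lam_{k+1}^2h_{k+1}.
\end{equation}
By Markov's inequality and \eqref{e:M}, we also have, for large $j$,
\[
 P^x_\omega(\tau_{R_j}\ge h_{j+1})\le3\lam_j^2h_j/h_{j+1}\le1/\lam_j.
\]
In case (I), this bound, \eqref{e:b1} and Borel--Cantelli show that
$P^x_\omega$-almost surely, for all large $j$,
\[
 h_{j-1}<\tau_{R_j}<h_{j+1},\qquad
 S_{\tau_{R_j}}\ge v_{j-1}/(2\lam_{j-1}).
\]
For large $k$ it follows that $\tau_{R_{k-1}}<n<\tau_{R_{k+2}}$, and hence
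\begin{equation}\label{e:s2}
\begin{gathered}
 h_{k-1}<\tau_R<h_{k+2},\qquad R_{k-1}\le Y_n<R_{k+2},\\
 \frac{v_{k-2}}{2\lam_{k-2}}\le S_n\le V(R_{k+2})\le\lam_{k+2}v_{k+2}.
\end{gathered}
\end{equation}

The radii $R$, $\Ical(n)$ and $R_{k-2},\dots,R_{k+2}$ are all within a
factor $M(\lam_{k+2})^4$ of each other. So, by \eqref{e:doub},
\eqref{e:s1} and \eqref{e:s2}, the ratios
\[
 v(\Ical(n))\,p^\omega_{2n}(x,x),\quad\frac{E^x_\omega\tau_R}{h(R)},
 \quad\text{and in case (I)}\quad
 \frac{\tau_R}{h(R)},\quad\frac{Y_n}{\Ical(n)},\quad
 \frac{S_n}{v(\Ical(n))},
\]
lie in $[\lam_{k+2}^{-\gamma},\lam_{k+2}^\gamma]$, where $\gamma$ depends
only on the constants in \eqref{e:doub}. (Constant factors are absorbed
because $\lam_{k+2}\ge2$.) By \eqref{e:M}, both $R_k$ and $h_k$ are at
least $40^{k-1}$, so $k+2\le\min\{\log R,\log n\}$ for large $k$. This
proves (I) and (II) with $\beta=b\gamma$.

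For (III), note that \eqref{e:exp} implies
\[
 \frac{\log h(R)}{\log R}\to D+\al,\qquad
 \frac{\log v(\Ical(n))}{\log n}\to\frac D{D+\al}.
\]
The three limits now follow from (I). Since $\al\ge\al_1>0$, we have
$D/(D+\al)<1$. Thus $\sum_np^\omega_{2n}(x,x)=\infty$, and the walk is
recurrent.
\end{proof}

\end{document}
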